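\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{Persistence of unvisited sites for a quantum random walker
in periodic and disordered media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probability $P(x,t)$ that a quantum walker has not been found at $x$ up to
time $t$ is studied for coins which vary from site to site. For every periodic
sequence of coins we derive the scaling function of $P$, with an error that
vanishes uniformly in time, and the exact exponent of its decay. We then show
that the homogeneous walk is extremal. Let $\cos\theta_x$, bounded away from
zero, be the transmission amplitude of the coin at $x$. In every stationary
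ergodic medium with some reflection, $P$ almost surely tends to zero at all
sites, and the averaged exponent, whenever it exists, is at least
$\pi^{-1}(\av{\sec\theta}^2-1)^{1/2}$. The bound is attained. In particular the
Hadamard value $1/\pi$ is the smallest possible for balanced coins, whether
their phases are periodic, quasiperiodic or random.
\end{abstract}
\maketitle

Persistence exponents describe how slowly a fluctuating system loses the chance
of never having reached a given state \cite{satya}. The simplest example is the
classical random walk on a line, for which a site stays unvisited with a
probability decaying as $t^{-1/2}$ \cite{redner}.

Goswami and Sen \cite{GS} raised the same question for the quantum random walk
(QRW) \cite{nayak}. In their scheme the walk is restarted after each position
measurement and run for one more step, as in the quantum P\'olya number of
Ref.~\cite{SJK}. (The resulting quantity is called the succession probability in
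Ref.~\cite{GSD}, which also treats a continually monitored walk.) For the
Hadamard coin they fitted $P(x,t)\propto(t/|x|-1)^{-\alpha}$ with
$\alpha\simeq0.31$. \v{S}tefa\v{n}\'ak and Jex \cite{SJ} replaced the occupation
probabilities by the weak-limit density. In this approximation they found
$\alpha=\pi^{-1}\tan\theta$ for a coin with transmission amplitude $\cos\theta$,
and they also treated a family of three-state coins. All these works use the
same coin at every site.

In this paper the coin depends on the site. We solve the problem for all
periodic media, and we prove that $\pi^{-1}\tan\theta$ is the case of equality
in a bound valid for all stationary ergodic media. The closest result on the
spectral side is due to Wang and Zhou \cite{WZ}. For reflectionless measures
obeying a Craig-type summability condition, they express the time-averaged return
probability through the band-edge residues of a squared Borel transform. Our
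formula (\ref{alpha}) is of that type. The lower bound, which is our main result,
is a different statement and requires no hypothesis on the spectrum.

The walker has a two-component wave function $\psi=(\psi_L,\psi_R)^T$. One step
$U$ applies the unitary coin $C_x$ at each site $x$, and then moves $\psi_L$ to
the left and $\psi_R$ to the right. We write
\begin{equation}
C_x=\begin{pmatrix}a_x&b_x\\ c_x&d_x\end{pmatrix},\qquad
|a_x|=\cos\theta_x,\qquad 0\le\theta_x\le\theta_{\max}<\pi/2 .
\end{equation}
The sequence $(C_x)$ is stationary and ergodic, $\av{\cdot}$ is the average over
it, and $\av{\theta_0}>0$. For a periodic sequence the average is over its
translates. The walker starts at $y$, with each chirality equally likely. The
occupation and persistence probabilities are
\begin{equation}
f_y(x,t)=\tfrac12\|(U^t)_{xy}\|^2,\qquad
P_y(x,t)=\prod_{s=1}^t\bigl[1-f_y(x,s)\bigr].
\end{equation}
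Here $(U^t)_{xy}$ is a $2\times2$ block, and matrix norms are Hilbert--Schmidt
norms. For real coins the symmetric state $(1,i)^T/\sqrt2$ of Ref.~\cite{GS}
gives the same $f$.

Put $z=e^{i\omega}$ and $\omega=\phi+i\epsilon$. For $\epsilon>0$ define
\begin{equation}
G=(1-zU)^{-1},\qquad
M_x=\tr G_{xx}-1=1+2\sum_{t\ge1}\hat\mu_x(t)z^t ,
\end{equation}
where $\hat\mu_x(t)=\frac12\tr(U^t)_{xx}=\int e^{-i\phi t}d\mu_x(\phi)$ and
$\mu_x$ is the local spectral measure. Thus $\Re M_x>0$. At real $\omega$ we take
boundary values. Finally let
\begin{equation}
A=\av{\sec\theta_0},\qquad \alpha_*=\frac1\pi\sqrt{A^2-1}.
\end{equation}

\medskip\noindent\textbf{Theorem 1.}
{\it Let the coins have period $N$. Let $\Sigma$ be the set of $\omega$ modulo
$2\pi$ with $e^{-i\omega}$ in the spectrum of $U$, let $\omega_e$ be its edges,
and let $v(\omega)=1/\av{M_0}$ be the group velocity on $\Sigma$.

(i) As $|x-y|\to\infty$, uniformly in $t\ge1$,
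\begin{equation}
\ln P_y(x,t)=-I_{xy}\Bigl(\frac{t}{|x-y|}\Bigr)+o(1),\qquad
I_{xy}(\tau)=\frac1{4\pi}\int_{\Sigma\cap\{v>1/\tau\}}M_xM_y\,d\omega .
\label{scaling}
\end{equation}

(ii) For fixed $x,y$ one has $P_y(x,t)=K_{xy}t^{-\alpha_{xy}}[1+O(1/t)]$, with
$K_{xy}>0$ and
\begin{equation}
\alpha_{xy}=\frac1{2\pi}\sum_e\bigl|\Res_{\omega=\omega_e}M_xM_y\bigr| .
\label{alpha}
\end{equation}

(iii) Let $\bar\alpha=N^{-2}\sum_{x,y=1}^N\alpha_{xy}$. Then
\begin{equation}
\alpha_{xx}\ge\frac{\tan\theta_x}{\pi},\qquad
\bar\alpha\ge\frac1\pi\sqrt{v_{\max}^{-2}-1}\ge\alpha_* .
\label{bounds}
\end{equation}
If all $\theta_x$ are equal, then $\bar\alpha=\alpha_*$ exactly when a change of
the phases of the basis states makes the walk homogeneous.}

\medskip\noindent\textbf{Theorem 2.}
{\it Let the coins be any stationary ergodic sequence as above.

(i) Almost surely, $P_y(x,t)\to0$ for all $x$ and $y$.

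(ii) For any integer $\ell\ge1$ define the running exponent
\[
\alpha_\ell(t)=-\frac1{\ell^2\ln t}\sum_{x,y=1}^{\ell}\av{\ln P_y(x,t)} .
\]
Then either $\limsup_{t\to\infty}\alpha_\ell(t)=\infty$, or
$\liminf_{t\to\infty}\alpha_\ell(t)\ge\alpha_*$. For each $A>1$ the homogeneous
walk with $\sec\theta=A$ has $\alpha_\ell(t)\to\alpha_*$.}
\medskip

Both proofs use transfer matrices. The formalism is that of CMV matrices
\cite{OPUC}, and we derive what is needed in the present notation. For a solution
of $zUu=u$, collect the two amplitudes on the bond $(n-1,n)$ into
$w_n=(u_R(n),u_L(n-1))^T$. A common change of phase on each bond leaves $f$,
$M_x$, $b_x$ and $c_x$ unchanged, and can replace both $a_x$ and $d_x$ by
$\sqrt{a_xd_x}$. So we may assume $a_x=d_x$. Then
\begin{equation}
w_{n+1}=T_nw_n,\qquad
T_n=\frac1{a_n}\begin{pmatrix}z\det C_n&c_n\\-b_n&z^{-1}\end{pmatrix},\qquad
\det T_n=1 .
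\end{equation}
Let $T_{nm}$ be the matrix taking $w_m$ to $w_n$, and let
$\sigma=\mathrm{diag}(1,-1)$. For $0<|z|\le1$ the current
$J_n=w_n^\dagger\sigma w_n$ obeys
\begin{equation}
J_n-J_{n+1}=(1-|z|^2)\|u(n)\|^2,\qquad J_{n+1}\le\cos\theta_n\,\|u(n)\|^2 .
\label{current}
\end{equation}
The identity is the unitarity of $C_n$, and it gives $T_n\in SU(1,1)$ for
$|z|=1$. For the inequality, note that
$J_{n+1}\le|c_nu_L(n)+d_nu_R(n)|^2-|u_L(n)|^2$. This form is the difference of
the projectors on two unit vectors with overlap $\sin\theta_n$, so its
eigenvalues are $\pm\cos\theta_n$.

For $0<|z|<1$ the columns of $G$ provide solutions $w^\pm$ which are square
summable at $\pm\infty$. They are unique up to a factor since $\det T_n=1$.
Summing the identity in (\ref{current}) over a half-line shows that
$w_n^+\propto(1,r_n)^T$ and $w_n^-\propto(l_n,1)^T$, where $r_n,l_n$ are analytic
and $|r_n|,|l_n|\le|z|$. The projector on $w_n^+$ along $w_n^-$ is
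$\Pi_n=(1,r_n)^T(1,-l_n)/(1-r_nl_n)$. Matching $w^+$ and $w^-$ at the source
gives the block of $G$ between the bonds $n$ and $m$:
\begin{equation}
\mathsf G_{nm}=T_{n0}\Pi_0T_{0m}\sigma+
\begin{cases}0,&n>m,\\ \mathrm{diag}(0,1),&n=m,\\ -T_{nm}\sigma,&n<m.\end{cases}
\label{green}
\end{equation}
In particular
\begin{equation}
M_x=\tfrac12(g_x+g_{x+1}),\qquad
g_n=2(\Pi_n)_{11}-1=\frac{1+r_nl_n}{1-r_nl_n}.
\label{Mg}
\end{equation}

Define $\lambda_n$ by $T_n(1,r_n)^T=\lambda_n(1,r_{n+1})^T$. Since
$\lambda_n/z=(\det C_n+c_nr_n/z)/a_n$, its logarithm is bounded and analytic in
the disc. The quasimomentum and the Lyapunov exponent are
\[
k(\omega)=\omega-i\av{\ln(\lambda_0/z)},\qquad
\gamma=\Im k=-\av{\ln|\lambda_0|}.
\]
Differentiate the equation for $\lambda_n$ in $\omega$, use
$T_n'=\frac i2(\sigma T_n+T_n\sigma)$, and multiply by the first row of
$\Pi_{n+1}$. This gives $\lambda_n'/\lambda_n=iM_n+\xi_{n+1}-\xi_n$ with
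$\xi_n=l_nr_n'/(1-r_nl_n)$. Also, the current of $w^+$ is positive and satisfies
$2\gamma=\av{\ln(J_0/J_1)}$ by stationarity, while
$J_0/J_1\ge1+(1-|z|^2)\sec\theta_0$ by (\ref{current}). Hence, for $\epsilon>0$,
\begin{equation}
k'=\av{M_0}=\av{g_0},\qquad \gamma>0,\qquad
\gamma(\phi+i\epsilon)\ge A\epsilon-O(\epsilon^2).
\label{kprime}
\end{equation}
The last inequality is of the Deift--Simon type \cite{DS}. For periodic coins it
amounts to the harmonic-mean velocity bound $v_{\max}\le1/A$ of Ref.~\cite{AJO}.

The sharp constant comes from the following lemma. Its proof, by a subharmonic
function fitted to a slit plane, is in the spirit of the sharp inequalities for
conjugate functions \cite{Davis}. For $\Phi$ analytic in the disc $|z|<1$ put
$\mathcal N(\Phi)=\sup_{\epsilon>0}\int_0^{2\pi}|\Im\Phi|\,d\phi/2\pi$.

\medskip\noindent\textbf{Lemma.}
{\it Let $B\ge1$. If $\Phi=1$ at $z=0$ and almost all radial limits of $\Phi$
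exist and lie in $(-\infty,0]\cup[B^2,\infty)$, then
$\mathcal N(\Phi)\ge\sqrt{B^2-1}$.}
\medskip

To prove it let $W(\zeta)=|\Im\sqrt{\zeta(\zeta-B^2)}|$. Away from $0$ and $B^2$
this is locally the modulus of a harmonic function, and at these two points it
takes its minimum. So $W$ is subharmonic in the plane, and
$\sqrt{B^2-1}=W(1)\le\int W(\Phi)\,d\phi/2\pi$ for every $\epsilon>0$. The
difference $W(\zeta)-|\Im\zeta|$ is continuous, bounded, and zero on the two
rays. Its contribution to the integral therefore vanishes as $\epsilon\to0$, by
dominated convergence. $\square$

There is a matching upper bound. Suppose that $\Phi$ is rational in $z$, is real
on $|z|=1$, and has only simple poles, all at real points $\omega_e$. Up to a real
constant it equals
$\frac12\sum_e(\Res_{\omega_e}\Phi)\cot\frac12(\omega-\omega_e)$. For
$\epsilon>0$ each cotangent has negative imaginary part with mean $-1$. Thus
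\begin{equation}
\mathcal N(\Phi)\le\tfrac12\sum_e|\Res_{\omega_e}\Phi| .
\label{rational}
\end{equation}

We first discuss periodic coins and prove Theorem 1. The matrix $Q_m=T_{m+N,m}$
has eigenvalue $e^{\pm iNk}$ on $w_m^\pm$. Therefore
\begin{equation}
\Delta\equiv\tfrac12\tr Q_m=\cos Nk,\qquad
\Pi_m=\frac{Q_m-e^{-iNk}}{2i\sin Nk},\qquad
g_m=\frac{(Q_m)_{11}-(Q_m)_{22}}{2i\sin Nk}.
\label{floquet}
\end{equation}
As $Q_m\in SU(1,1)$ for real $\omega$, both $\Delta$ and $M_x\sin Nk$ are real
trigonometric polynomials. So $M_xM_y$ is rational in $z$, real on the circle,
and equal to 1 at $z=0,\infty$. The bands form $\Sigma=\{|\Delta|\le1\}$, and
$M_x$ is imaginary in the gaps.

The zeros of $1-\Delta^2$ are real because $\gamma>0$. At a zero of order $j$,
the increment of $k$ behaves as the power $j/2$ of the distance, so $j\le2$ by
(\ref{kprime}). The simple zeros are the edges $\omega_e$. At a double zero $k$ is
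analytic with $k'>0$, so the point lies inside a band. There $\Pi_m$ is analytic
too: a pole of $G$ would be an eigenvalue of $U$, and no solution decays when
$Q_m$ has eigenvalues $\pm1$.

Inside a band $l_n=\bar r_n$ and $|r_n|<1$. We normalise the Bloch waves $u^\pm$
to have currents $\pm1$, so that $\Pi_n\sigma=w_n^+w_n^{+\dagger}$ and
$(\Pi_n-1)\sigma=w_n^-w_n^{-\dagger}$. Equations (\ref{Mg}) and (\ref{current})
then give
\begin{equation}
M_x=\|u^\pm(x)\|^2\ge\sec\theta_x\qquad\text{on }\Sigma .
\label{density}
\end{equation}
Since $\int_\Sigma k'd\omega=2\pi$ and $k'\ge A>1$, there is at least one gap.
The singularities of $G$ are integrable, and evaluating the spectral density
$G+G^\dagger-1$ from (\ref{green}) yields
\begin{equation}
(U^t)_{xy}=\sum_\pm\int_\Sigma\frac{d\omega}{2\pi}\,
e^{-i\omega t}\,u^\pm(x)u^\pm(y)^\dagger .
\label{bloch}
\end{equation}

Let $X=x-y$. The matrix $u^\pm(x)u^\pm(y)^\dagger$ is $e^{\pm ikX}$ times a
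periodic function of $x$ and $y$. Near an edge we use the variable
$p=\pm[k-k(\omega_e)]$ in the two terms. Then $\omega=\Omega(p)$ is even and
analytic, with $\Omega''(0)\ne0$. By (\ref{floquet}) and
$d\omega/\sin Nk=-N\,dk/\Delta'$, the two terms join into one integral with a
smooth amplitude. A partition of unity thus writes (\ref{bloch}) as a finite sum
of integrals with phase $pX-\Omega(p)t$, where $|\Omega'|=v$. Up to constant phase
factors, the amplitudes are smooth compactly supported functions from a finite
list.

Consider first $t\ge\tau_0|X|$, with $\tau_0$ a large constant. There is one
nondegenerate stationary point near each edge, at the frequency $\tilde\omega_e$
where $v=|X|/t$, and no other. Stationary phase gives, uniformly in $X$,
\begin{equation}
f_y(x,t)=\frac1t\sum_{e,e'}\kappa_{ee'}(X/t)\,e^{i[S_e(t)-S_{e'}(t)]}+O(t^{-2}),
\qquad
\kappa_{ee}=\frac{M_xM_y\,v^2}{4\pi|\Omega''|}\bigg|_{\tilde\omega_e},
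\label{late}
\end{equation}
with smooth $\kappa_{ee'}$ and $dS_e/dt=-\tilde\omega_e$. For $e\ne e'$ the
frequency difference stays away from $2\pi\mathbb Z$ and has derivative $O(1/t)$.
By summation by parts these terms contribute $O(1/t_1)$ to any sum over
$t_1<t\le t_2$. The sum of the diagonal terms may be replaced by an integral with
the same error. For $X\ne0$ we have $dt/t=|\Omega''|v^{-2}|d\tilde\omega_e|$, and
so
\begin{equation}
\sum_{t_1<t\le t_2}f_y(x,t)=I_{xy}(t_2/|X|)-I_{xy}(t_1/|X|)+O(1/t_1),
\qquad t_1\ge\tau_0|X| .
\label{tail}
\end{equation}
Near an edge $v^2\sim2|\Omega''||\omega-\omega_e|$, whence
$\sum_e\kappa_{ee}(0)=\alpha_{xy}$. For fixed $X$, including $X=0$, the same sum
is therefore $\alpha_{xy}\ln(t_2/t_1)+O(1/t_1)$. Moreover $f<1$ for $t\ge1$,
because both sites $y\pm t$ are occupied with positive probability. With
$\ln(1-f)=-f+O(t^{-2})$ this proves (ii).

Now let $t\le\tau_0X$ and $X\to+\infty$, with $x,y$ in fixed residue classes. For
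negative $X$ one exchanges $u^+$ and $u^-$. Take a smooth cutoff $\chi(\omega)$,
supported inside the bands and equal to 1 where $v\ge1/(2\tau_0)$. In the $u^-$
term, and in the $u^+$ term weighted by $1-\chi$, the derivative of the phase is
at least $X/2$. These terms are smaller than any power of $1/X$. What remains is
$V(t)=\int e^{i(kX-\omega t)}Y(\omega)\,d\omega/2\pi$, with $Y$ smooth and
$\|Y\|^2=\chi^2M_xM_y$. By Parseval's identity, for real $s$,
\[
\sum_{t\in\mathbb Z}\|V(t)\|^2e^{ist/X}
=\int\frac{d\omega}{2\pi}\tr\bigl[Y(\omega)^\dagger Y(\omega+\tfrac sX)\bigr]
e^{iX[k(\omega+s/X)-k(\omega)]}
\longrightarrow\int\frac{d\omega}{2\pi}\,\chi^2M_xM_y\,e^{isk'} .
\]
On each band $k'$ is analytic and nonconstant, so the limit is the Fourier
transform of a measure without atoms. L\'evy's continuity theorem gives
$\sum_{t\le\tau X}f\to I_{xy}(\tau)$ uniformly for $\tau\le\tau_0$. As the limit
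is continuous, the largest term tends to zero. Together with $f=O(1/t)$ at later
times this gives $\sum_tf^2\to0$. Adding (\ref{tail}) proves (i).

For (iii), apply the Lemma and (\ref{rational}) to $\Phi=M_x^2$. This function is
nonpositive in the gaps and at least $\sec^2\theta_x$ on the bands, so
$2\pi\alpha_{xx}\ge2\tan\theta_x$. Next apply them to $\Phi=k'^2$, with
$B=1/v_{\max}\ge A$. At a given edge all the residues of $M_xM_y$ have the same
sign, so
\begin{equation}
\bar\alpha=\frac1{2\pi}\sum_e|\Res_{\omega_e}k'^2|
=\frac1{4\pi N^2}\sum_e|\Delta'(\omega_e)| ,
\label{mean}
\end{equation}
and (\ref{bounds}) follows.

Suppose that $\theta_x\equiv\theta$ and $\bar\alpha=\alpha_*$. Then
$v_{\max}=\cos\theta$, so at some frequency (\ref{density}) is an equality at
every site. Thus $u^+(x)$ is the top eigenvector of the form used for
(\ref{current}), which means
\[
r_x=\frac{z\,b_x}{1+\cos\theta},\qquad
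r_{x+1}=\frac{\bar c_x}{z(1+\cos\theta)} .
\]
Hence $c_xb_{x+1}=z^{-2}\sin^2\theta$ on every bond. Rephasing the basis states
preserves these products and can give $a_x,d_x$ any phases. Choose them constant,
with $-ad\tan^2\theta=z^{-2}\sin^2\theta$. Unitarity gives
$b_xc_x=-ad\tan^2\theta$, so $b_{x+1}=b_x$ and the walk is homogeneous.
Conversely, for $N=1$ one has $\Delta=\sec\theta\cos\omega$ after a shift of
$\omega$. There are four edges, each with $|\Delta'|=\tan\theta$, and
(\ref{mean}) gives $\alpha_{xy}=\pi^{-1}\tan\theta$. This completes the proof of
Theorem 1. $\square$

The inequality is strict already for period 2. Let the Hadamard coin alternate
with the coin whose off-diagonal entries are multiplied by $e^{\pm i\varphi}$.
Then $M_0=M_1$ by (\ref{Mg}), and $\Delta=\cos\varphi-2\cos2\omega$. Every site
has the exponent
\begin{equation}
\alpha=\frac1{2\pi}\Bigl[\sqrt{4-(1+\cos\varphi)^2}
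+\sqrt{4-(1-\cos\varphi)^2}\,\Bigr],
\label{two}
\end{equation}
which rises from $1/\pi$ at $\varphi=0$ to $\sqrt3/\pi$ at $\varphi=\pi/2$.

Since (\ref{scaling}) is uniform, it can be summed over sites. The global
fraction of unvisited sites has the limit
\begin{equation}
\lim_{t\to\infty}\frac1{2t}\sum_{|x|\le t}P_0(x,t)
=\frac1N\sum_{x=1}^N\int_0^1e^{-I_{x0}(1/v)}\,dv .
\label{global}
\end{equation}
For $N=1$ we have $I(\tau)=0$ when $\tau\le\sec\theta$, and otherwise
\[
I(\tau)=\int_{1/\tau}^{\cos\theta}
\frac{\sin\theta\,dv}{\pi v(1-v^2)\sqrt{\cos^2\theta-v^2}}
=\frac{\tan\theta}{\pi}\operatorname{arcosh}(\tau\cos\theta)
+\frac1\pi\arctan\frac{\sqrt{\cos^2\theta-\tau^{-2}}}{\sin\theta}.
\]
This is the integral proposed in Ref.~\cite{SJ}, which is thus exact for distant
sites. At $\theta=\pi/4$, eq.~(\ref{global}) is the constant estimated as $0.66$
in Ref.~\cite{GS}. For an arbitrary initial chirality $\psi_0$ the proof of (i)
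is unchanged, with $M_y$ replaced by $2|u^\pm(y)^\dagger\psi_0|^2$ for $\pm X>0$.
So the small extra power of $|x|$ seen there for a biased walk is absent
asymptotically.

The first passage probability is $F(x,t)=P_0(x,t-1)f_0(x,t)$. By (\ref{late}) it
decays at fixed $x$ as $t^{-1-\alpha_{x0}}$ times an oscillating factor. Its peak
is unrelated to $\alpha$. For $N=1$, $\Omega''$ vanishes only at maximal speed,
and its zeros are simple. Van der Corput's lemma gives $F\le f=O(|x|^{-2/3})$.
This order is attained in the Airy front \cite{nayak,ST}, at
$t=|x|\sec\theta+O(1)$ with $x+t$ even, and there $P\to1$ by (\ref{scaling}). The
peak exponent is therefore $2/3$ for every $\theta$, and not $2\alpha$ as
suggested in Ref.~\cite{GS}.

We turn to general media. The proof of Theorem 2(i) starts with Kotani's argument
\cite{Kotani,OPUC}. The identity in (\ref{current}) can be written as
\begin{equation}
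|z|^2-|r_n|^2=|\lambda_n|^2\,(1-|z|^2|r_{n+1}|^2).
\label{rflux}
\end{equation}
Taking logarithms and averaging gives
$\gamma=\av{\operatorname{artanh}[\tanh\epsilon\,(1+|r_0|^2)/(1-|r_0|^2)]}$. The
same holds for $l_0$, because the constancy of the Wronskian makes $w^-$ grow at
the mean rate $\gamma$. By convexity of $\coth$, the mean of the two fractions is
at least $(1+|r_0l_0|)/(1-|r_0l_0|)\ge|g_0|$. Hence
$\gamma\ge\tanh\epsilon\,\av{|g_0|}$.

For almost every $\phi$ all these functions almost surely have finite boundary
values. If $\gamma(\phi)=0$, then $\gamma(\phi+i\epsilon)/\epsilon$ and
$\av{\Re g_0}$ both tend to $\Re k'(\phi)$. So $\av{|g_0|-\Re g_0}\to0$, and
$g_0(\phi)$ is real by Fatou's lemma. If $\gamma(\phi)>0$, then (\ref{rflux}) and
the ergodic theorem give $1-|r_0|^2\le\prod_{j=0}^{n}|\lambda_j|^2\to0$. Likewise
$|l_0|=1$, so $g_0(\phi)$ is imaginary. Almost surely, then, $g_0^2$ is real
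almost everywhere on the circle.

Suppose that $\sum_tf_y(x,t)<\infty$ for some $x,y$. Then $G_{xy}$ belongs to the
Hardy space $H^2$. By (\ref{green}), $G_{xy}=Z_1\Pi_0Z_2+O(1)$ for
$\frac12\le|z|<1$, where $Z_1,Z_2$ are bounded, $|\det Z_1|=|(T_x)_{22}|$ and
$|\det Z_2|=|(T_y)_{11}|$. Their inverses are bounded as well, so $g_0\in H^2$.
Then $g_0^2\in H^1$ is the Poisson integral of real boundary values, and is
therefore constant. This forces $r_0\equiv0$ or $l_0\equiv0$. If $r_0\equiv0$,
then $|r_1|=|b_0/z|\le|z|$, so $b_0=0$ and $r_1\equiv0$. By induction all coins on
a half-line are diagonal, and the same follows from $l_0\equiv0$. This event has
probability zero. Since $P\le\exp(-\sum f)$, part (i) is proved.

For part (ii) we may assume that $\alpha_\ell(t)$ is bounded. As
$|\hat\mu_0(t)|^2\le f_0(0,t)$, this gives
$\sum_{s\le t}\av{|\hat\mu_0(s)|^2}=O(\ln t)$. The Cauchy--Schwarz inequality on
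dyadic blocks then yields
\begin{equation}
\sum_{t\ge1}\frac{\av{|\hat\mu_0(t)|}}{t}<\infty,\qquad
|k'(\phi+i\epsilon)|=O\Bigl(\sqrt{\epsilon^{-1}\ln(1/\epsilon)}\Bigr).
\label{apriori}
\end{equation}
In particular $k$ is continuous up to the real axis. Let $\Sigma$ now be the
support of the density of states $\av{\mu_0}$. The proof has four steps.

\textit{First, $\gamma$ vanishes on $\Sigma$.} The idea that a positive Lyapunov
exponent forces very singular spectral measures is taken from Ref.~\cite{Simon}.
The solution with $w_m=(0,1)^T$ has $J_n\le-1$ for $n>m$, so
$|(T_{nm})_{22}|>|(T_{nm})_{12}|$. Hence $z^{n-m}(T_{nm})_{22}$, a polynomial of
degree at most $2(n-m)$ with constant term $\prod_j a_j^{-1}$, has no zero in
$|z|\le1$. Let $h_{nm}$ be the logarithm of its modulus, divided by $n-m$.
Factoring the polynomial shows that the $t$-th Fourier coefficient of $h_{nm}$ on
the circle has modulus at most $1/|t|$, and that
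\begin{equation}
h_{nm}(e^{i\phi})\le h_{nm}(\rho e^{i\phi})+2\ln\frac2{1+\rho},\qquad 0<\rho<1.
\label{radial}
\end{equation}
The Wronskian of this solution with $w^+$ gives
$[(T_{nm})_{22}-r_n(T_{nm})_{12}]\prod_{j=m}^{n-1}\lambda_j=1$. By the ergodic
theorem, $h_{n0}$, $h_{0,-n}$ and $h_{n,-n}$ therefore converge almost surely to
$\gamma+\ln|z|$ on a countable dense subset of the disc. By the coefficient bound
they converge locally uniformly, and each Fourier coefficient converges.

On the circle $\ln\|T_{nm}\|=(n-m)h_{nm}+O(1)$. Dominated convergence in the
Fourier series, justified by (\ref{apriori}), gives the first of the relations
\begin{equation}
\frac1{2n}\int\ln\|T_{n,-n}\|\,d\mu_0\to\int\gamma\,d\mu_0,\qquad
\limsup_{n\to\infty}\frac1n\ln\|T_{\pm n,0}\|\le\gamma(\phi).
\label{growth}
\end{equation}
The second holds for every $\phi$, by (\ref{radial}) and the continuity of
$\gamma$.

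For $\mu_0$-almost every $\phi$ there is a nonzero solution with $w_n=O(|n|)$.
This is Schnol's theorem: take a nonzero column of the density of the spectral
resolution of $U$ with respect to $\sum_x\mu_x/(1+x^2)$. Let $\tilde w$ be a second
solution, with Wronskian 1. Each entry of
$T_{n,-n}=(w_n,\tilde w_n)(w_{-n},\tilde w_{-n})^{-1}$ is a sum of products of one
entry of $w$ and one of $\tilde w$. Hence
$\limsup(2n)^{-1}\ln\|T_{n,-n}\|\le\gamma/2$. These functions are uniformly
bounded, so (\ref{growth}) gives
$\int\gamma\,d\mu_0\le\frac12\int\gamma\,d\mu_0$. Thus
$\int\gamma\,d\av{\mu_0}=0$, and $\gamma=0$ on $\Sigma$ by continuity.

\textit{Second, the gap edges carry enough weight.} For each edge $\omega_e$ of a
gap of $\Sigma$, modulo $2\pi$, put
\[
m_e=\liminf_{s\downarrow0}\frac{|k(\omega_e+is)-k(\omega_e)|^2}{4s}\in[0,\infty].
\]
In a periodic medium this is half the effective mass. We claim that
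\begin{equation}
\sum_em_e\ \ge\ 2\,\mathcal N(k'^2)\ \ge\ 2\sqrt{A^2-1}.
\label{masses}
\end{equation}
In the gaps $k'$ is imaginary. At almost every $\phi\in\Sigma$ it has a finite
nontangential limit. This limit is real, since $\gamma(\phi)=0$ and $\gamma>0$ in
every upward direction, and it is at least $A$ by (\ref{kprime}). The Lemma gives
the second inequality.

For the first inequality we cannot use (\ref{rational}) directly, as there may be
infinitely many gaps. We use comb maps and the monotonicity of effective masses
under removal of slits, in the manner of Ref.~\cite{KK}. Since $\Re k'>0$, the map
$k$ is univalent in the upper half-plane. On the real axis $\Re k$ is
nondecreasing and is constant exactly on the gaps, while $\Im k=0$ on $\Sigma$.
Also $k-\omega$ is bounded. The image of $k$ is therefore the half-plane minus one
vertical slit for each gap. By continuity, $k(\omega_e+is)$ approaches the foot of
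the slit from the left for a left edge, and from the right for a right edge.
Equivalently, $e^{ik}$ maps $|z|<1$ onto a disc with radial slits.

Keep only the first $j$ slits. Let $e^{ik_j}$ be the Riemann map onto this larger
domain which fixes $0$ and whose derivative there has the same argument as that of
$e^{ik}$. By Carath\'eodory's kernel theorem \cite{Pom}, $k_j'\to k'$ locally
uniformly. By the Schwarz--Christoffel formula, $k_j'^2$ is rational in $z$ and
real on the circle. Its poles are simple and lie at the preimages $\omega_e^j$ of
the $2j$ right-angled corners. If $m_e^j$ is the modulus of the residue, then
$|k_j(\omega)-k(\omega_e)|^2\sim4m_e^j|\omega-\omega_e^j|$ near $\omega_e^j$.
Schwarz's lemma gives $\Im k_j^{-1}(k(\omega))\ge\Im\omega$. Taking
$\omega=\omega_e+is$ we find $m_e\ge m_e^j$. By (\ref{rational}),
$\mathcal N(k_j'^2)\le\frac12\sum_em_e$. Letting $j\to\infty$ at each fixed
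$\epsilon$ proves (\ref{masses}).

\textit{Third, every edge produces a logarithm.} Fix a small $\eta>0$. Hardy's
inequality gives
\[
\int_\epsilon^\eta|k'(\omega_e+is)|^2ds\ge\int_\epsilon^\eta
\frac{|k(\omega_e+is)-k(\omega_e+i\epsilon)|^2}{4s^2}\,ds .
\]
By (\ref{apriori}),
$k(\omega_e+i\epsilon)-k(\omega_e)=O(\sqrt{\epsilon\ln(1/\epsilon)})$, which is
$o(\sqrt s)$ for $s\ge\epsilon\ln^2(1/\epsilon)$. Keeping only this range of $s$,
we obtain
\begin{equation}
\liminf_{\epsilon\to0}\frac1{\ln(1/\epsilon)}
\int_\epsilon^\eta|k'(\omega_e+is)|^2ds\ge m_e .
\label{hardy}
\end{equation}

To add these contributions, regard $k'(\omega+i\epsilon)$ as a function $q(z)$ in
the disc, with $\|q\|_2^2=\int|q(e^{i\phi})|^2d\phi/2\pi$. Choose finitely many
edges and divide the circle into arcs, each with one of them in its interior. Let
$q_e$ be the Cauchy integral of $q$ over the arc of $\omega_e$. Then
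$\sum_e\|q_e\|_2^2\le\|q\|_2^2$, and $q-q_e=O(\|q\|_2)$ on the radius ending at
$e^{i\omega_e}$. The Fej\'er--Riesz inequality \cite{Duren} bounds the integral of
$|q_e|^2$ along a radius by $\pi\|q_e\|_2^2$. Hence, uniformly in $\epsilon$,
\[
\sum_e\int_\epsilon^\eta|k'(\omega_e+is)|^2ds\le[\pi+O(\sqrt\eta)]\,\|q\|_2^2 .
\]
Let $\epsilon\to0$, then $\eta\to0$, and then include more edges. With
(\ref{hardy}) and (\ref{masses}) this gives
\begin{equation}
\liminf_{\epsilon\to0}\frac{\|q\|_2^2}{\ln(1/\epsilon)}
\ge\frac1\pi\sum_em_e\ge2\alpha_* .
\label{L2}
\end{equation}

\textit{Fourth, we return to the time domain.} Let $G^{(\ell)}$ be the restriction
of $G$ to the sites $1,\dots,\ell$. For $\frac12\le|z|<1$, eq.~(\ref{green})
writes it as a rank-one matrix plus a uniformly bounded one. The norm of a
rank-one matrix is at least the modulus of its trace. So
$\|G^{(\ell)}\|\ge|\sum_{x=1}^\ell M_x|-O(1)$, and
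$\av{\|G^{(\ell)}\|}\ge\ell|k'|-O(1)$. Put
$\bar f(s)=\ell^{-2}\sum_{x,y=1}^\ell\av{f_y(x,s)}$. By Parseval's identity,
Jensen's inequality and (\ref{L2}),
\[
\sum_{s\ge0}e^{-2\epsilon s}\bar f(s)
=\frac1{2\ell^2}\int\frac{d\phi}{2\pi}\av{\|G^{(\ell)}\|^2}
\ge\tfrac12\bigl[\|q\|_2-O(1)\bigr]^2\ge[\alpha_*-o(1)]\ln\frac1\epsilon .
\]
Take $\epsilon=(\ln t)/t$. Since $\bar f\le1$, the terms with $s>t$ add up to
$o(1)$. Therefore
$\alpha_\ell(t)\ln t\ge\sum_{s=1}^t\bar f(s)\ge[\alpha_*-o(1)]\ln t$. The value
for the homogeneous walk was found above, and Theorem 2 is proved. $\square$

It is instructive to compare these results with the classical walk, whose
persistence exponent $1/2$ is fixed by diffusive spreading. In the QRW the
spreading exponent does not fix $\alpha$, as Refs.~\cite{GS,SJ} stressed. All the
walks in (\ref{two}) are ballistic and use fair coins, yet their exponents lie on
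both sides of $1/2$. Persistence and spreading are instead linked by the
inequality (\ref{bounds}), according to which a slow front forces a large
exponent.

Outside the periodic case our rate concerns $\av{\ln P}$, and we have not proved
it for individual samples. Nor have we shown that the running exponent eventually
stays above $\alpha_*$ when it is unbounded. Neither point affects the conclusion
for power laws: no stationary ergodic arrangement of balanced coins has an
averaged persistence exponent below the Hadamard value $1/\pi$.

\end{document}
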